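\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage[hidelinks]{hyperref}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\title{On bounding the kissing number of the cross-polytope\\ by the Cauchy--Schwarz inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    A short, self-contained proof is given that the translative kissing number of the $n$-dimensional cross-polytope $K_n$ satisfies $\kappa_T(K_n)\leq 98\cdot 2.75^n$ for every $n$. This implies Miller's bound $\kappa_T(K_n)\leq 2.9162^{(1+o(1))n}$. The proof consists of one volume comparison and one application of the Cauchy--Schwarz inequality. A small variation gives $\kappa_T(K_n)\leq 25(n+1)^2\,2^n$. It is also shown, by a separate short argument, that the base $1.1637$ in Miller's lower bound can be replaced by $1.25$.
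\end{abstract}

\section{Introduction}

How many translates of a convex body $C\subset\R^n$ can touch $C$ if no two of them overlap? The answer is the translative \emph{kissing number} $\kappa_T(C)$. Hadwiger \cite{hadwiger} observed that a comparison of volumes gives $\kappa_T(C)\leq 3^n-1$, and the cube attains this value. For the Euclidean ball much less is possible, since Kabatiansky and Levenshtein \cite{kl} bounded its kissing number by $2^{0.401(1+o(1))n}$. An account of what is known for other bodies can be found in \cite{swanepoel}.

This note concerns the cross-polytope $K_n$, the unit ball of the $\ell^1$-norm on $\R^n$. Miller \cite[Theorem 1]{miller} lowered the base in Hadwiger's bound for this body by proving that $\kappa_T(K_n)\leq 2.9162^{(1+o(1))n}$. His proof splits the touching translates into two classes, according to how many large coordinates their centers have. One class is counted by projecting to coordinate subspaces. The other is counted by applying Blichfeldt's method \cite{blichfeldt} to inscribed Euclidean balls, which requires an estimate for the caps cut off by the $2^n$ facets of a larger cross-polytope. Three numerical parameters then balance the two counts. In Section \ref{sec:upper}, we give a proof without cases, Euclidean balls or asymptotic estimates, and obtain the following stronger statement.

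\begin{thm}\label{thm:main}
    $\kappa_T(K_n)\leq 98\left(\frac{11}{4}\right)^n$ for all $n\geq 1$. In particular, $\kappa_T(K_n)\leq 2.9162^{(1+o(1))n}$ as $n\to\infty$.
\end{thm}

The tools are classical. Enlarging the bodies of a packing while controlling their overlap is Blichfeldt's idea, which Miller brought to this problem; its counterpart in coding theory is the Elias--Bassalygo bound \cite{bassalygo}. We control the overlap by the second moment argument behind Johnson's bound for constant weight codes \cite{johnson}. The point of our proof is to enlarge the cross-polytopes themselves and to keep only their parts outside $K_n$, where Johnson's argument applies directly.

A different route would be to cover $K_n$ by translates of $\gamma K_n$ with $\gamma<\frac12$. Chen, He and Wu \cite{chw} recently constructed random coverings with about $(2^{1-\gamma}/\gamma)^n$ translates. They work with $\gamma>0.641\ldots$, but their base takes the value $2\sqrt2<2.9162$ at $\gamma=\frac12$. We do not use coverings for the upper bound.

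The last two subsections are not needed for Theorem \ref{thm:main}. In Section \ref{sec:sharper} we reduce the base from $\frac{11}{4}$ to $2$, and in Section \ref{sec:lower} we give a short proof of a stronger form of Miller's lower bound.

\section{Preliminaries}
\label{sec:preliminaries}

In this section, we fix notation and record one identity. Throughout, $\norm{x}=\sum_{i=1}^n|x_i|$ and $K_n=\{x\in\R^n:\norm{x}\leq 1\}$. A \emph{kissing configuration} is a set $X\subset\R^n$ such that $\norm{x}=1$ and $\norm{x-x'}\geq 1$ for all distinct $x,x'\in X$. These conditions say that the bodies $x+\frac12K_n$ touch $\frac12K_n$ and do not overlap, so $\kappa_T(K_n)$ is the largest size of a kissing configuration. Every such set is finite, by compactness.

The \emph{bar diagram} of $x\in\R^n$ is the planar set
\[
    A_x=\bigcup_{i=1}^n\,(i-1,i)\times I(x_i),
\]
where $I(a)$ is the closed interval with endpoints $0$ and $a$. Its area is $\norm{x}$. For real $a$ and $b$, the interval $I(a)\cap I(b)$ has length $\frac12(|a|+|b|-|a-b|)$. Summing over the coordinates gives
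\begin{equation}\label{eq:bars}
    \area(A_x\cap A_y)=\tfrac12\left(\norm{x}+\norm{y}-\norm{x-y}\right).
\end{equation}
This is the standard way to represent $\ell^1$-distances by sets, see \cite{dezalaurent}.

\section{Exponential bounds for $\kappa_T(K_n)$}
\label{sec:bounds}

\subsection{An upper bound for $\kappa_T(K_n)$}
\label{sec:upper}

Hadwiger's argument places the bodies $x+rK_n$, $x\in X$, inside $(1+r)K_n$ and compares volumes. It takes $r=\frac12$ to prevent overlaps, which gives the base $\frac{1+r}{r}=3$. We take $r=\frac47$ instead and discard the part of each body that lies in the interior of $K_n$. At least half of each body survives, and the surviving parts cover no point more than $49$ times.

\begin{proof}[Proof of Theorem \ref{thm:main}]
    Let $X$ be a kissing configuration and let $r=\frac47$. For $x\in X$, put
    \[
        H_x=\{y\in x+rK_n:\norm{y}\geq 1\}\subseteq(1+r)K_n.
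    \]
    For every $z\in rK_n$ we have $\norm{x+z}+\norm{x-z}\geq 2$, so $H_x$ contains $x+z$ or $x-z$. Thus $H_x$ and its reflection in $x$ cover $x+rK_n$, and $\vol(H_x)\geq\frac12r^n\vol(K_n)$.

    Suppose that a point $y$ belongs to $k\geq1$ of the sets $H_x$. Then $s=\norm{y}\geq 1$, so $1+s-r\geq 2\sqrt s-r\sqrt s=\frac{10}{7}\sqrt s$. Lemma \ref{lem:overlap} below gives $\frac{100}{49}k\leq 2(k+1)$, that is, $k\leq 49$. Comparing volumes, we get
    \[
        |X|\cdot\tfrac12r^n\vol(K_n)\leq\sum_{x\in X}\vol(H_x)\leq 49(1+r)^n\vol(K_n),
    \]
    and hence $|X|\leq 98\left(\frac{11}{4}\right)^n$.
\end{proof}

\begin{lem}\label{lem:overlap}
    Let $y\in\R^n$, $s=\norm{y}$ and $0<r\leq s$. If $k\geq 1$ points $x$ of a kissing configuration satisfy $\norm{x-y}\leq r$, then
    \[
        k(1+s-r)^2\leq 2(k+1)s.
    \]
\end{lem}
\begin{proof}
    Let $f$ be the sum of the indicator functions of the bar diagrams of the $k$ points. Each diagram has area $1$. By \eqref{eq:bars}, any two of them meet in area at most $\frac12$, and each of them meets $A_y$ in area at least $\frac12(1+s-r)>0$. By the Cauchy--Schwarz inequality,
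    \[
        \frac{k^2(1+s-r)^2}{4}\leq\Big(\int_{A_y}f\Big)^2\leq\area(A_y)\int_{\R^2}f^2\leq s\Big(k+\frac{k(k-1)}{2}\Big).
    \]
    Multiplying by $\frac4k$ proves the lemma.
\end{proof}

\subsection{A sharper upper bound for $\kappa_T(K_n)$}
\label{sec:sharper}

Miller \cite[Theorem 3]{miller} bounded the size of the kissing configurations that come from lattices by $12(2^n-1)$. The next theorem shows that the base $2$ is valid for all configurations. The idea is to dilate the configuration step by step, so that the bodies centered at its points pass through a thin shell, and to compare volumes only inside that shell.

\begin{thm}\label{thm:two}
    $\kappa_T(K_n)\leq 25(n+1)^2\,2^n$ for all $n\geq 1$.
\end{thm}
\begin{proof}
    Let $X$ be a kissing configuration and let $S=\{y:2n+1\leq\norm{y}\leq 2n+2\}$. For $x\in X$ and $z\in nK_n$, consider the numbers $\norm{tx+z}$ for $t=0,1,\dots,3n+1$. The first is at most $n$, the last is at least $2n+1$, and consecutive ones differ by at most $1$. Hence $tx+z\in S$ for some $t\geq 1$ in this range. Integrating over $z$ gives
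    \begin{equation}\label{eq:sweep}
        n^n\vol(K_n)\leq\sum_{t=1}^{3n+1}\vol\big((tx+nK_n)\cap S\big).
    \end{equation}

    Now fix $t$, and suppose that $y\in S$ belongs to $k\geq1$ of the bodies $tx+nK_n$, $x\in X$. We apply Lemma \ref{lem:overlap} to the point $y/t$, with $s=\norm{y}/t$ and $r=n/t$. Since $\frac s2-r\geq\frac{1}{2t}$, the inequality $(a+b)^2\geq 4ab$ yields
    \[
        (1+s-r)^2\geq\Big(1+\frac{1}{2t}+\frac s2\Big)^2\geq 2s\Big(1+\frac{1}{2t}\Big).
    \]
    The lemma therefore gives $k(1+\frac{1}{2t})\leq k+1$, that is, $k\leq 2t$. Summing \eqref{eq:sweep} over $x\in X$, we obtain
    \[
        |X|\,n^n\vol(K_n)\leq\sum_{t=1}^{3n+1}2t\vol(S)\leq(3n+1)(3n+2)(2n+2)^n\vol(K_n).
    \]
    As $(1+\frac1n)^n<e$ and $9e<25$, the theorem follows.
\end{proof}

The only special property of the norm used so far is \eqref{eq:bars}. This identity also holds in $L^1[0,1]$, if $A_x$ denotes the region between the graph of the function $x$ and the horizontal axis. Theorems \ref{thm:main} and \ref{thm:two} are therefore true for the unit ball of every $n$-dimensional subspace of $L^1[0,1]$.

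\subsection{A lower bound for $\kappa_T(K_n)$}
\label{sec:lower}

Lower bounds of the form $\kappa_T(K_n)\geq c^{(1-o(1))n}$ were found with $c=1.1249$ by Larman and Zong \cite{larmanzong}, with $c=1.1348$ by Talata \cite{talata}, and with $c=1.1637$ by Miller \cite[Theorem 4]{miller}. Miller's proof counts vectors with entries in $\{0,\pm1,\pm2\}$ and maximizes an entropy expression numerically. Like Miller, and like Wyner \cite{wyner} in the Euclidean case, we use the fact that a configuration which cannot be extended is a covering. We replace the counting by an exponential moment, for a distribution chosen so that this moment can be computed exactly.

\begin{thm}\label{thm:lower}
    $\kappa_T(K_n)\geq\frac{1}{5(n+1)}\left(\frac54\right)^n$ for all $n\geq 1$.
\end{thm}
\begin{proof}
    Let $\xi\in\R^n$ be a random vector whose coordinates are independent, each with law $\frac25\delta_0+\frac{3}{10}e^{-|u|}\,du$, where $\delta_0$ is the unit mass at $0$. For $a\in\R$, splitting the integral at $0$ and $a$ gives
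    \[
        \int_\R e^{-|u|/2-|u-a|}\,du=\tfrac83e^{-|a|/2}-\tfrac43e^{-|a|}.
    \]
    Hence $\E\,e^{|\xi_i|/2-|\xi_i-a|}=\frac25e^{-|a|}+\frac{3}{10}\big(\frac83e^{-|a|/2}-\frac43e^{-|a|}\big)=\frac45e^{-|a|/2}$. Writing $F(y,w)=\exp\big(\frac12\norm{y}+\frac12\norm{w}-\norm{y-w}\big)$ and using independence, we find that
    \[
        \E\,F(\xi,w)=\left(\tfrac45\right)^n\qquad\text{for every }w\in\R^n.
    \]

    Let $X$ be a kissing configuration of maximum size. Every unit vector is at distance less than $1$ from some point of $X$, since otherwise it could be added to $X$. Let $y\in\R^n$ have norm $s\leq n$, and put $m=\lceil s\rceil$. By scaling, $\norm{y-sx}\leq s$ for some $x\in X$; this is trivial if $y=0$. Then $\norm{y-mx}\leq m$, and so $F(y,mx)\geq e^{(s-m)/2}\geq e^{-1/2}$. Since $\E\norm{\xi}=\frac35n$, Markov's inequality shows that $\norm{\xi}\leq n$ with probability at least $\frac25$. Therefore
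    \[
        \tfrac15<\tfrac25e^{-1/2}\leq\E\sum_{m=0}^n\sum_{x\in X}F(\xi,mx)=(n+1)\,|X|\left(\tfrac45\right)^n.\qedhere
    \]
\end{proof}

Together, Theorems \ref{thm:two} and \ref{thm:lower} place every limit point of $\kappa_T(K_n)^{1/n}$ in the interval $[\frac54,2]$.

\end{document}
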